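\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def \D {\mathrm{d}}
\def \Log {\mathop{\rm Log}\nolimits}
\def \Res {\mathop{\rm Res}\nolimits}
\def \Qb {\overline{\mathbb Q}}
\def \bfF {{\bf F}}
\def \bfG {{\bf G}}
\def \bfK {{\bf K}}
\def \bfR {{\bf R}}
\def \bfr {{\bf r}}
\def \bfu {{\bf u}}
\def \bfy {{\bf y}}
\def \cD {{\cal D}}
\def \cL {{\cal L}}
\def \qed {\hfill $\square$ \medskip}

\begin{document}

\begin{center}
{\bf AN EXACT NON-FUCHSIAN PAINLEV\'E TEST}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5 truecm

\noindent {\it Keywords}
\par singularity analysis
\par Painlev\'e property
\par $E$-functions

\vskip 0.8 truecm

{\it {\bf Abstract} --
The non-Fuchsian Painlev\'e test asks whether the perturbation of a closed form
solution is single valued around a movable pole at which the linearized
equation is irregular.
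The method of Musette and Conte decides this when there is no other irregular
point.
We decide it exactly for any rank, at any given perturbation order and whatever
the other singular points, provided the data are algebraic and the linearized
equation is solved by classical functions and quadratures.
The proof shows that the obstructions are values of Siegel $E$-functions.
For equations over the rationals with two irregular points of rank at most one,
no solvability assumption is needed.
We also answer the two questions left open by Musette and Conte:
some failures escape the Fuchsian test at all orders,
and the order at which the non-Fuchsian test first fails can be any positive
integer.
}

\section{Introduction}

A differential equation has the {\it Painlev\'e property} (PP) when its general
solution can only branch at points independent of the initial conditions
\cite{Painleve}.
Necessary conditions for the PP are produced by the various methods of the
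{\it Painlev\'e test}.
Those of Kowalevskaya \cite{Kowalevskaya}, of Bureau \cite{Bureau} and of
Conte, Fordy and Pickering \cite{CFP} use finitely many Laurent coefficients at
each step.
They reach the general solution only if the equation linearized at the Laurent
series is Fuchsian.

Musette and Conte \cite{MC} extended the test to the movable poles of a closed
form solution at which the linearized equation is non-Fuchsian.
The local expansions then diverge in general, and these authors obtain the
monodromy by moving the loop to infinity.
This gives an algorithm when the pole is the only non-Fuchsian point,
and the same restriction is found in the later accounts \cite{Conte,CM}.
Outside this case, certified numerical methods \cite{vdH,LMR} can prove that a
monodromy or Stokes matrix differs from the identity,
but no numerical accuracy proves that it equals the identity.
The Galois theory of variational equations \cite{MRS} does not settle the
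question either, since at a non-Fuchsian point the Galois group also contains
exponential tori and Stokes matrices.

The difficulty is real.
Section \ref{sectionBessel} displays a polynomial system which has the PP
exactly when a Bessel function of its parameter vanishes,
so that no polynomial conditions valid over $\mathbb C$ can exist.
We show that an exact test does exist for {\it algebraic} values of the data.
It is local, and it puts no condition on the rank of the pole, on the point at
infinity or on the fixed singularities.
Its termination rests on the theory of transcendental numbers.

Two questions are raised at the end of ref.~\cite{MC}.
Is there a failure which the non-Fuchsian test detects and the earlier algebraic
methods do not?
Is a perturbation order larger than one ever required?
We answer yes to both.

Section \ref{sectionFramework} sets the framework and states two theorems,
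which are proved in sections \ref{sectionRing} and \ref{sectionRational}.
Section \ref{sectionBessel} explains the method on a simple system.
The example of section \ref{sectionOrder} answers the two questions,
and the one of section \ref{sectionTwoPoles} has movable logarithms which
cannot be seen from infinity.

\section{The perturbative framework
\label{sectionFramework}}

Let $\Qb\subset\mathbb C$ be the field of algebraic numbers.
An {\it algebraic function} will mean a Puiseux series in $\chi$ which is
algebraic over $\Qb(\chi)$.
A point is {\it Fuchsian} for a linear system if it is ordinary or regular
singular.
It has {\it rank at most one} if a linear change of the unknowns, meromorphic at
the point, leaves a pole of order at most two in a local coordinate.

Consider a system of order $N$
\begin{equation}
\frac{\D \bfu}{\D x}=\bfK(x,\bfu),
\label{eqSystem}
\end{equation}
with $\bfK$ rational, and a solution $\bfu^{(0)}$, not contained in the polar set
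of $\bfK$, with a movable pole at $x_0$.
In a local coordinate $\chi$ vanishing at $x_0$, the difference
$\bfy=\bfu-\bfu^{(0)}$ satisfies
\begin{equation}
\frac{\D \bfy}{\D \chi}=A(\chi)\bfy+\sum_{|m|\ge 2}\bfK_m(\chi)\,\bfy^m,
\qquad m\in\mathbb N^N,
\label{eqPerturbed}
\end{equation}
with coefficients meromorphic at $\chi=0$.
{\it We assume that they are algebraic functions.}
When $\bfK$ has its coefficients in $\Qb$, this is so if $\bfu^{(0)}$ is a
rational function over $\Qb$, with $\chi=x-x_0$.
For an autonomous system it is also so if $\bfu^{(0)}$ is a rational function over
$\Qb$ of $\chi=e^{k(x-x_0)}-1$, $k\in\Qb$,
or of $\wp(x-x_0)$ and $\wp'(x-x_0)$ with algebraic invariants,
in which case $\chi=\wp/\wp'$.

The general solution is expanded in $N$ integration constants
$C=(C_1,\dots,C_N)$ as $\bfy=\sum_{|m|\ge1}C^m\bfy_m(\chi)$.
The $\bfy_m$ with $|m|=1$ are the columns of a fundamental matrix $Y$ of the
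linearized equation $Y'=AY$, and
\begin{equation}
|m|\ge 2:\quad \bfy_m=Y\int Y^{-1}\bfR_m\,\D\chi,
\label{eqQuadrature}
\end{equation}
where $\bfR_m$ is a polynomial in the $\bfK_l$, $|l|\le|m|$, and the $\bfy_l$,
$|l|<|m|$.

We say that the test is {\it passed at order $n$} at $x_0$ if all the $\bfy_m$,
$|m|\le n$, are single valued in a punctured neighborhood of $\chi=0$.
Another choice of $Y$ or of the primitives amounts to an invertible formal change
of $C$, so the definition does not depend on these choices.
Substituting $C=\varepsilon C^{(1)}+\varepsilon^2C^{(2)}+\cdots$ gives the series
$\bfu=\sum\varepsilon^n\bfu^{(n)}$ of ref.~\cite{MC}.
By the lemma of Painlev\'e \cite{Painleve,MC}, an equation with the PP passes the
test at every order.

Let us call a linear system {\it classical} if it has a fundamental matrix
\begin{equation}
T(\chi)\,e^{g(\chi)}\quad\hbox{or}\quad T(\chi)\,e^{g(\chi)}\,W(h(\chi)).
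\label{eqClassical}
\end{equation}
Here $T$ is an invertible matrix of algebraic functions, $g$ and $h$ are
algebraic functions, and $h$ is not constant.
The matrix $W$ is a Wronskian matrix either of the Bessel equation of rational
order, or of the Kummer equation for ${}_1F_1(\alpha;\beta;t)$ with
$\alpha\in\mathbb Q$, $\beta\in\mathbb Q\setminus\mathbb Z$.
Our hypothesis is the following.

\medskip
(H) {\it A given linear change of unknowns, whose coefficients are algebraic
functions, makes $A$ block triangular, with given classical systems on the
diagonal.}
\medskip

For algebraic values of their constants, (H) holds for the three equations
integrated at first order in ref.~\cite{MC}:
the class III of Chazy, the equation of Bureau, and the Bianchi IX model at
$k_1=k_2=0$.

\medskip
{\it Theorem 1}.
Assume (H), and let $n\ge1$.
\begin{itemize}
\item[(a)]
There is an algorithm which decides whether the test is passed at order $n$
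at $x_0$.
\item[(b)]
Let the $\bfK_m$ and the off-diagonal blocks depend polynomially on parameters
$b=(b_1,\dots,b_p)$.
One can compute finitely many polynomials in $\Qb[b]$ whose common zeros in
$\Qb^p$ are exactly the algebraic values of $b$ for which the test is passed at
order $n$ at $x_0$.
\item[(c)]
The answer in (a) does not change when an automorphism of $\Qb$ is applied to the
Laurent coefficients of $A$ and of the $\bfK_m$.
\end{itemize}

The PP requires the test to be passed at all the movable poles.
For a rational solution this allows one to relax (H).

\medskip
{\it Theorem 2}.
Let $\bfK$ be polynomial in $(x,\bfu)$ and $\bfu^{(0)}$ rational, both with
coefficients in $\Qb$.
Assume one of the following:
\begin{itemize}
\item[(i)]
the linearized equation has at most one non-Fuchsian point on the Riemann sphere;
\item[(ii)]
all its solutions are Liouvillian;
\item[(iii)]
its coefficients are in $\mathbb Q(x)$, and it has exactly two non-Fuchsian
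points on the sphere, both of rank at most one.
\end{itemize}
Then there is an algorithm which, given $n$, decides whether the test is passed
at order $n$ at all the poles of $\bfu^{(0)}$.
\medskip

Case (i) is the one of Musette and Conte.
Case (ii) allows any number of non-Fuchsian points, of any ranks.
Case (iii) assumes nothing about solvability.
Note that infinity always has rank at most one when the system is autonomous and
$\bfu^{(0)}$ is bounded there.

\medskip

The algorithm of Theorem 1 consists of the following steps.
\begin{enumerate}
\item
In (\ref{eqClassical}), replace $e^{g}$ by $e^{zg}$, and each entire series $F(h)$
occurring in $W(h)$ by $F(zh)$, where $z$ is a new variable.
\item
Perform all the quadratures up to order $n$ term by term in $\chi$,
keeping $z$ as a parameter.
\item
Select finitely many Laurent coefficients whose vanishing at $z=1$ is equivalent
to singlevaluedness.
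\item
Compute a linear differential equation in $z$ for each of them.
They are $E$-functions.
\item
Determine the linear relations over $\Qb$ between their values at $z=1$.
\end{enumerate}

The last step is a known algorithm \cite{AR,FR}.
The idea that a factor $z$ in the exponent turns an exponential integral into an
$E$-function is also known, see Fres\'an and Jossen \cite{FJ}, and Snodgrass
\cite{Snodgrass} for integrals of $E$-functions.
What has to be proved here is that the arithmetic properties survive the nested
products and quadratures (\ref{eqQuadrature}),
that finitely many conditions suffice,
and that every step is effective.

\section{A ring in which singlevaluedness is decidable
\label{sectionRing}}

A series $F(z)=\sum f_kz^k/k!$, $f_k\in\Qb$, is an {\it $E$-function}
\cite{Siegel} if it satisfies a nonzero linear differential equation over $\Qb(z)$
and if, for some constant $\kappa$, all the conjugates of $f_k$ and a common
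denominator of $f_0,\dots,f_k$ are bounded by $\kappa^{k+1}$.
For an automorphism $\sigma$ of $\Qb$ we write
$F^\sigma=\sum\sigma(f_k)z^k/k!$.
We use three published results.

\begin{itemize}
\item[(E1)]
Given $E$-functions $F_1,\dots,F_p$, each by a differential equation and enough
Taylor coefficients, one can compute generators of the ideal of the polynomial
relations over $\Qb$ between $F_1(1),\dots,F_p(1)$
(Fischler and Rivoal \cite{FR}, Theorem 4; for $p=1$, Adamczewski and Rivoal
\cite{AR}).
A Gr\"obner basis then gives the linear relations.
\item[(E2)]
If an $E$-function $F$ vanishes at $1$, so does every $F^\sigma$
(Beukers \cite{Beukers}, proof of Proposition 4.1).
\item[(E3)]
Every $E$-function is annihilated by a nonzero operator in $\Qb[z][\D/\D z]$ for
which $z=0$ is Fuchsian (Andr\'e \cite{Andre}, part I, \S4).
\end{itemize}

A function $\Phi(z,s)$, holomorphic for $z\in\mathbb C$ and $s\ne0$ small, is
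{\it D-finite} if it lies in a finite dimensional vector space over $\Qb(z,s)$ of
meromorphic functions which is stable under $\partial_z$ and $\partial_s$.
It is then the first component of a vector $\bfF$ such that
\begin{equation}
\partial_z\bfF=M_1\bfF,\qquad \partial_s\bfF=M_2\bfF,
\label{eqDfinite}
\end{equation}
with matrices $M_1,M_2$ over $\Qb(z,s)$.
We consider $\Phi$ as known when we have such matrices and can compute any
coefficient of its expansion.
Sums, products and derivatives of D-finite functions are D-finite, and their
matrices are obtained by linear algebra.
The next lemma is the elimination argument of Lipshitz \cite{Lipshitz}.

\medskip
{\it Lemma 1}.
For a D-finite $\Phi$ one can compute an integer $\mu\ge0$ and operators
$P(z,\partial_z)\ne0$, $Q(z,\partial_z,\partial_s)$, with coefficients in $\Qb[z]$,
such that
\begin{equation}
\partial_s^{\mu}\,(P+\partial_sQ)\,\Phi=0.
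\label{eqElimination}
\end{equation}

{\it Proof}.
Let $\Delta$ be a common denominator of $M_1,M_2$, and let $\delta$ bound the total
degrees of $\Delta$, $\Delta M_1$, $\Delta M_2$.
By induction, $\partial_z^j\partial_s^l\Phi=\Delta^{-j-l}\,\bfr\,\bfF$, where $\bfr$ is
a row of polynomials of degree at most $\delta(j+l)$.
Hence each $z^i\partial_z^j\partial_s^l\Phi$ with $i+j+l\le\nu$ has the form
$\Delta^{-\nu}\,\bfr\,\bfF$ with $\deg\bfr\le(\delta+1)\nu$.
There are more than $\nu^3/6$ triples $(i,j,l)$, and these rows lie in a space of
dimension $O(\nu^2)$ over $\Qb$.
For $\nu$ large, a linear relation between the rows gives a nonzero operator free
of $s$ which annihilates $\Phi$.
Factoring out the highest power of $\partial_s$ gives (\ref{eqElimination}).
\qed

Let $\cD$ be the set of the series
\begin{equation}
\Phi(z,s)=\sum_{k\ge0}\sum_{j\in\mathbb Z}c_{k,j}\,\frac{z^k}{k!}\,s^j
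=\sum_{j\in\mathbb Z}\Phi_j(z)\,s^j,\qquad c_{k,j}\in\Qb,
\label{eqSeries}
\end{equation}
which satisfy, for some integer $a\ge0$ and some $\kappa\ge1$, the three conditions
\begin{itemize}
\item[(D1)] $c_{k,j}=0$ for $j<-a(k+1)$;
\item[(D2)] for every $\nu\ge0$, the conjugates of the numbers $c_{k,j}$,
$k+|j|\le\nu$, and a common denominator of these numbers are bounded by
$\kappa^{\nu+1}$;
\item[(D3)] $\Phi$ is D-finite.
\end{itemize}
By (D1) and (D2), the sum $\sum_j|c_{k,j}s^j|$ grows at most geometrically with $k$,
locally uniformly in $0<|s|<1/\kappa$.
So (\ref{eqSeries}) converges there for all $z$, and (D3) makes sense.
For fixed $z\ne0$, the point $s=0$ is in general an essential singularity.

\medskip
{\it Lemma 2}.
The set $\cD$ is a ring, stable under $\partial_s$, under $s\to s^q$ for an integer
$q\ge1$, and under $s\to\omega s$ for a root of unity $\omega$. Moreover:
\begin{itemize}
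\item[(a)]
it contains $g(s)$ and $F(zg(s))$ for every Laurent series $g$ algebraic over
$\Qb(s)$ and every $E$-function $F$;
\item[(b)]
if $\Phi\in\cD$, each $\Phi_j$ is an $E$-function;
\item[(c)]
if $\Phi\in\cD$, then $\Psi=\sum_{j\ne-1}\Phi_j\,s^{j+1}/(j+1)$ is in $\cD$.
\end{itemize}
All these constructions are effective.

\medskip
{\it Proof}.
Among the first assertions, only the stability under products needs a check.
Take the same $a$ and $\kappa$ for two factors with coefficients $c'$ and $c''$.
The product has the coefficients
\[
c_{k,j}=\sum_{k',j'}\binom{k}{k'}\,c'_{k',j'}\,c''_{k-k',j-j'},
\]
and it satisfies (D1) with $2a$.
In a nonzero term both $j'$ and $j-j'$ are at least $-a(k+1)$, so their moduli are
at most $|j|+a(k+1)$.
If $k+|j|\le\nu$, both factors are therefore among those bounded in (D2) at the
level $\nu'=(a+1)(\nu+1)$.
The conjugates of $c_{k,j}$ are then at most $2^\nu(2\nu'+1)\kappa^{2\nu'+2}$, and
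there is a common denominator at most $\kappa^{2\nu'+2}$.
This gives (D2).

(a) Write $g=s^{-a}\gamma$, $\gamma=\sum_{l\ge0}\gamma_ls^l\ne0$.
The $\gamma_l$ lie in a number field, and the finitely many conjugate series are
algebraic, hence convergent.
So the conjugates of $\gamma_l$ are bounded by some $\kappa^{l+1}$.
By the theorem of Eisenstein, there is an integer $d\ge1$ such that all the
$d^{\,l+1}\gamma_l$ are algebraic integers.
Thus $g$ satisfies (D1) and (D2).
For $F(zg)$, the number $c_{k,j}$ is $f_k$ times the coefficient of $s^l$ in
$\gamma^k$, where $l=j+ak$.
That coefficient has the denominator $d^{\,l+k}$, and its conjugates are bounded by
$(2\kappa)^{l+k}$.
This gives (D1) and (D2).
Finally $\Qb(z,s)[g]$ is a field, of finite degree over $\Qb(z,s)$ and stable under
both derivations.
The space spanned over it by $1$ and the $F^{(i)}(zg)$ is stable too, and it has
finite dimension by the differential equation of $F$.
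This gives (D3).

(b) The bounds follow from (D2).
After multiplication by $s^{-j-1}$ we may suppose $j=-1$.
By (\ref{eqElimination}), the function $P\Phi+\partial_sQ\Phi$ is a polynomial in $s$.
Neither a polynomial nor a derivative has a residue, so $P\Phi_{-1}=0$.

(c) Condition (D1) is clear, and (D2) follows from
${\rm lcm}(1,\dots,\nu)\le3^\nu$.
By (a) and (b) we have $\Phi_{-1}(z)/s\in\cD$.
Subtracting it, we may suppose $\partial_s\Psi=\Phi$.
By (\ref{eqElimination}), the function $\Pi=P\Psi+Q\Phi$ is then a polynomial in $s$
of degree at most $\mu$.
Its coefficients are explicit combinations over $\Qb[z]$ of derivatives of finitely
many $\Phi_j$.
So $\Pi$ is D-finite by (b), and so is $P\Psi=\Pi-Q\Phi$.
Take a finite dimensional stable space containing $\Phi$ and $P\Psi$, and adjoin the
$\partial_z^i\Psi$ with $i$ less than the order of $P$.
The resulting space contains $\Psi$ and is stable under $\partial_z$ and $\partial_s$.
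\qed

We now return to $z=1$.
Let $\cL$ be the set of the germs, on the Riemann surface of $\Log\chi$, of the
finite sums
\begin{equation}
f(\chi)=\sum_{l\ge0}\Phi^{[l]}(1,s)\,(\Log\chi)^l,\qquad
s=\chi^{1/q},\quad \Phi^{[l]}\in\cD,
\label{eqL}
\end{equation}
where $q$ is any positive integer.

\medskip
{\it Lemma 3}.
\begin{itemize}
\item[(a)]
The set $\cL$ is a differential ring, and one can compute in $\cL$ a primitive of
each of its elements.
\item[(b)]
Given $f_1,\dots,f_p\in\cL$, one can compute the vector space of the
$\alpha\in\Qb^p$ for which $\sum\alpha_if_i$ is single valued.
\item[(c)]
Each automorphism $\sigma$ of $\Qb$, acting on the $c_{k,j}$, induces an
automorphism of the differential ring $\cL$ which preserves singlevaluedness.
\end{itemize}

{\it Proof}.
(a) Finitely many elements can be written with the same $q$, so the first assertion
follows from Lemma 2.
The factor in $\D\chi=qs^{q-1}\D s$ can be absorbed in $\Phi$.
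With $\Psi$ as in Lemma 2 we have, at $z=1$,
\[
\int\Phi\,(\Log\chi)^l\,\D s=
\Phi_{-1}\frac{(\Log\chi)^{l+1}}{q(l+1)}+\Psi\,(\Log\chi)^l
-ql\int\frac{\Psi}{s}\,(\Log\chi)^{l-1}\,\D s,
\]
and we conclude by induction on $l$.

(b) After $q$ turns around $\chi=0$, the variable $s$ is unchanged and $\Log\chi$
has increased by $2\pi iq$.
A periodic polynomial is constant, so (\ref{eqL}) is single valued if and only if
\begin{equation}
\Phi^{[l]}(1,s)\equiv0\quad(l\ge1),\qquad
\Phi^{[0]}(1,e^{2\pi i/q}s)-\Phi^{[0]}(1,s)\equiv0.
\label{eqSingle}
\end{equation}
It is therefore enough, given $\Phi^1,\dots,\Phi^p\in\cD$, to find the $\alpha$ for
which $\varphi(s)=\sum\alpha_i\Phi^i(1,s)$ vanishes identically.

By (\ref{eqDfinite}), the successive $s$-derivatives of the vector
$(\Phi^1,\dots,\Phi^p)$ satisfy a computable linear relation over $\Qb[z,s]$.
Divide it by the highest power of $z-1$ common to its coefficients, set $z=1$, and
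multiply by a suitable power of $s$.
One obtains an operator
\[
\sum_{e=0}^{r}s^eP_e(s\partial_s),\qquad P_0P_r\ne0,
\]
where the $P_e$ are polynomials, which annihilates $\varphi$ for every $\alpha$.
The Laurent coefficients of $\varphi$ thus satisfy
\begin{equation}
\sum_{e=0}^{r}P_e(j-e)\,\varphi_{j-e}=0,\qquad j\in\mathbb Z.
\label{eqRecurrence}
\end{equation}
Choose $J\ge r$ such that $[-J,J]$ contains the integer roots of $P_0P_r$.
Then (\ref{eqRecurrence}) expresses each $\varphi_j$ with $j>J$ in terms of the $r$
preceding coefficients, and each $\varphi_j$ with $j<-J$ in terms of the $r$
following ones.
Hence $\varphi\equiv0$ if and only if
\[
\sum_{i=1}^p\alpha_i\,\Phi^i_j(1)=0,\qquad |j|\le J.
\]
By Lemma 2(b) and (E1), the algebraic solutions $\alpha$ of these finitely many
equations can be computed.

(c) Conditions (D1) and (D2) are invariant under $\sigma$.
So is (D3), which is equivalent to the existence of one linear differential equation
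in $z$ and one in $s$ with coefficients in $\Qb[z,s]$.
The action of $\sigma$ on $\cD$ commutes with sums, products, $\partial_s$ and
$s\to s^q$.
Now $f=0$ if and only if all the numbers $\Phi^{[l]}_j(1)$ vanish.
By (\ref{eqSingle}), $f$ is single valued if and only if those with $l\ge1$ or
$j\notin q\mathbb Z$ vanish.
By (E2) both properties are invariant under $\sigma$.
The first invariance shows that the action on $\cL$ is well defined, and the second
one completes the proof.
\qed

{\it Proof of Theorem 1}.
By Lemma 2(a), the nonzero algebraic functions and the exponentials of algebraic
functions are units of $\cL$.
The equations defining $W$ have the fundamental sets
\begin{align*}
\hbox{Bessel, }\nu\notin\mathbb Z:\quad
& t^{\pm\nu}\,{}_0F_1(1\pm\nu;-t^2/4),\\
\hbox{Bessel, }\nu\in\mathbb N:\quad
& J_\nu(t),\quad J_\nu(t)\Log t+t^{-\nu}F_\nu(t),\\
\hbox{Kummer}:\quad
& {}_1F_1(\alpha;\beta;t),\quad t^{1-\beta}\,{}_1F_1(\alpha-\beta+1;2-\beta;t).
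\end{align*}
The hypergeometric series and $J_\nu$ are $E$-functions of $t$ \cite{Siegel}.
So is $F_\nu$, whose coefficients are, except for finitely many, those of
$t^\nu J_\nu(t)$ multiplied by minus one half of a sum of two harmonic numbers.
The Wronskians are nonzero rational multiples of $t^{-1}$ or of $t^{-\beta}e^t$.
We may replace $\Log h$ by a primitive of $h'/h$ in $\cL$, since the two differ by a
constant.
Hence each diagonal block has a fundamental matrix with entries in $\cL$ whose
determinant is a unit.

By variation of constants and Lemma 3(a), the block triangular system has a block
triangular fundamental matrix with entries in $\cL$.
Its determinant is the product of those of the blocks.
So $Y$ and $Y^{-1}$ can be computed in $\cL$, and by (\ref{eqQuadrature}) so can all
the $\bfy_m$.
Lemma 3(b), applied to each component of each $\bfy_m$ with $|m|\le n$, proves (a).

In the presence of parameters, integrate separately the coefficient of each monomial
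in $b$.
Each component of $\bfy_m$ is then a finite sum $\sum_\beta b^\beta f_\beta$ with
$f_\beta\in\cL$.
For algebraic $b$, it is single valued if and only if the vector of the monomials
$b^\beta$ lies in the space computed in Lemma 3(b).
This proves (b).

By Lemma 3(c), the images of $Y$ and of the $\bfy_m$ under $\sigma$ solve the
conjugate equations, and they are single valued exactly when the original functions
are.
This proves (c).
\qed

\section{Rational particular solutions
\label{sectionRational}}

Case (iii) of Theorem 2 requires two lemmas on linear systems.
The first one is a local form of a theorem of Halphen
(ref.~\cite{Ince} chap.~XV; see also \cite{Katz}),
and we include a proof only for completeness.

\medskip
{\it Lemma 4}.
Suppose that $t=\infty$ has rank at most one for a linear system, and that all its
solutions are single valued near this point.
Then there is a fundamental set $e^{\lambda_it}\bfF_i(t)$, with $\lambda_i\in\mathbb C$
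and $\bfF_i$ meromorphic at $t=\infty$.

\medskip
{\it Proof}.
We may suppose $\D Y/\D t=B(t)Y$ with $B$ holomorphic at infinity.
By the factorization theorem of Birkhoff \cite{Birkhoff}, a single valued fundamental
matrix can be written $Y=HZ$, with $H$ meromorphic at infinity and $Z$, $Z^{-1}$
entire.
Consider the rows $\bfr(t)$, meromorphic at infinity and $O(t^k)$, such that $\bfr Y$
extends to an entire function.
They form a space of finite dimension, because $\bfr H=(\bfr Y)Z^{-1}$ is then a
polynomial of bounded degree.
This space is stable under $\bfr\to\bfr'+\bfr B$.
So the functions $\bfr Y$ form a finite dimensional space stable under $\D/\D t$, and
they are exponential polynomials.
For $k$ large one can take for $\bfr$ the rows of $H^{-1}$, so the entries of $Z$ are
exponential polynomials.
Hence $Y=\sum_\lambda e^{\lambda t}Y_\lambda(t)$ with $Y_\lambda$ meromorphic at
infinity.
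Distinct exponentials are linearly independent over the functions meromorphic at
infinity, so each term solves the system.
The columns of these terms span all the solutions.
\qed

{\it Lemma 5}.
Let a linear system with coefficients in $\mathbb Q(x)$ have exactly two non-Fuchsian
points on the sphere, both of rank at most one.
If all its solutions are single valued, it has a fundamental set
$e^{g_i(x)}\bfr_i(x)$ with $g_i$ and $\bfr_i$ rational.

\medskip
{\it Proof}.
Send the two points to $\chi=0$ and $\chi=\infty$ by a homography defined over $\Qb$,
and write the system $Y'=A(\chi)Y$.
The criterion of Fuchs is algebraic, so an automorphism $\sigma$ of $\Qb$ permutes the
two original points.
The conjugate system $A^\sigma$ is thus the original system in another coordinate of
the same kind.
Everything we prove about $A$ therefore holds for every $A^\sigma$.

{\it Convergence}.
By Lemma 4 with $t=1/\chi$, there is a fundamental matrix $F(\chi)e^{\Lambda/\chi}$,
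with $\Lambda={\rm diag}(\lambda_i)$ and $F$ meromorphic at $0$.
The other finite singular points are Fuchsian, so $F$ is meromorphic in $\mathbb C$
with finitely many poles, all of them algebraic.
By Lemma 4 with $t=\chi$, it has exponential type at infinity.

Let $V_\lambda$ be the space of the formal Laurent series solutions of
$\bfF'=(A+\lambda\chi^{-2})\bfF$.
For $\bfF\in V_\lambda$, the vector ${\bf c}=F^{-1}\bfF$ satisfies
$\chi^2{\bf c}'=(\lambda-\Lambda){\bf c}$.
Hence it is constant and $(\lambda-\Lambda){\bf c}=0$.
So $V_\lambda$ is spanned by the columns of $F$ with $\lambda_i=\lambda$, and all its
elements have the analytic properties just found for $F$.

An automorphism $\tau$ of $\mathbb C$ over $\Qb$ maps $V_\lambda$ onto
$V_{\tau(\lambda)}$.
The $\lambda_i$ therefore have finite orbits and are algebraic.
Each $V_\lambda$ is then stable under all $\tau$, so its reduced echelon basis has
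algebraic coefficients.
We take these bases as the columns of $F$.
The columns of a conjugate series $F^\sigma$ lie in the corresponding spaces for
$A^\sigma$.
Thus $F^\sigma$ too is meromorphic in $\mathbb C$, with finitely many poles, all
algebraic, and of exponential type.

{\it Denominators}.
Truncate $F$ to a Laurent polynomial $T$ such that $G=T^{-1}F=1+O(\chi^2)$.
From $F'=AF+F\Lambda\chi^{-2}$ one gets
\[
G'=\chi^{-2}(G\Lambda-\Lambda G)+BG,\qquad
B=T^{-1}(AT-T')+\Lambda\chi^{-2}.
\]
The matrix $B$ is rational over a number field, and the first equation shows that it
is holomorphic at $0$.
The Taylor coefficients of the entries $G^{ab}$ satisfy
\begin{align*}
\lambda_a=\lambda_b:\quad
& k\,G^{ab}_k=\sum_{j=0}^{k-1}(B_jG_{k-1-j})^{ab},\\
\lambda_a\ne\lambda_b:\quad
& (\lambda_b-\lambda_a)\,G^{ab}_k=(k-1)G^{ab}_{k-1}-\sum_{j=0}^{k-2}(B_jG_{k-2-j})^{ab}.
\end{align*}
Choose an integer $d\ge1$ such that all the $d^{\,j+1}B_j$, and the
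$d/(\lambda_b-\lambda_a)$ for $\lambda_a\ne\lambda_b$, are integral.
By induction, the $G_k$ have their entries in one number field and $k!\,d^kG_k$ is
integral.

Choose a nonzero $p\in\mathbb Z[\chi]$ such that $pT$ is a polynomial with integral
coefficients and the finitely many $pF^\sigma$ are entire.
Let $f=\sum f_k\chi^k/k!$ be an entry of $pF=pTG$.
Then $d^kf_k$ is integral.
The conjugates of $f_k$ grow at most geometrically, because each $f^\sigma$ is entire
of exponential type.
Since $f$ also satisfies a linear equation over $\Qb(\chi)$, it is an $E$-function.

{\it Rationality}.
Let $\bfF$ be a column of $F$, belonging to $V_\lambda$.
By Lemma 4 at infinity,
\[
e^{\lambda/\chi}\bfF=\sum_\mu e^{\mu\chi}\bfG_\mu,
\]
where the $\mu$ are distinct, each term is a solution, and $\bfG_\mu$ is meromorphic
on the sphere outside $0$.
An entry $f$ of $p\bfF$ is accordingly $\sum e^{\mu\chi}\psi_\mu$, where $\psi_\mu$ is
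the corresponding entry of $p\,e^{-\lambda/\chi}\bfG_\mu$.
By (E3), $f$ is annihilated by an operator with polynomial coefficients which is
Fuchsian at $0$.
By the independence of the exponentials, this operator annihilates each
$e^{\mu\chi}\psi_\mu$.
So the single valued function $\psi_\mu$ is meromorphic at $0$ as well, hence rational.
The solutions $e^{\mu\chi}\bfG_\mu$ are thus rational vectors multiplied by
$e^{\lambda/\chi+\mu\chi}$.
As $\bfF$ runs over the columns of $F$, they span all the solutions.
\qed

{\it Proof of Theorem 2}.
The finite singular points of the linearized equation are among the poles of
$\bfu^{(0)}$.

(i) This is the argument of ref.~\cite{MC}.
Modulo terms of degree larger than $n$, the monomials $\bfy^m$, $1\le|m|\le n$,
satisfy a linear system over $\Qb(x)$.
The test is passed at order $n$ at a pole exactly when this system has trivial local
monodromy there.
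The system is block triangular, with the symmetric powers of the linearized equation
on the diagonal, so it is Fuchsian wherever the linearized equation is.
At those points the method of Frobenius decides.
If one pole is non-Fuchsian and all the others pass the test, its monodromy is trivial
if and only if the monodromy at the Fuchsian point $\infty$ is.

(ii) Suppose that the test is passed at order one at all the poles.
The solutions of the linearized equation are then globally single valued.
Every element of the Picard--Vessiot field which is algebraic over $\mathbb C(x)$ is
thus rational, so the differential Galois group is connected.
It is solvable because the solutions are Liouvillian (ref.~\cite{PS} chap.~1).
By the theorem of Lie and Kolchin, a matrix in $GL_N(\mathbb C(x))$ makes the system
triangular.
The finitely many coefficients of such a matrix are only subject to polynomial
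equations and inequations over $\Qb$, so they can be chosen algebraic.
For each diagonal entry $a_i\in\Qb(x)$ of a triangular form, the equation $y'=a_iy$ is
a subquotient of the system and has single valued solutions.
The residues of $a_i$ are therefore integers, and $y=re^g$ with $r,g\in\Qb(x)$.

The algorithm is now as follows.
Factor the linearized equation into irreducible blocks over $\Qb(x)$
(ref.~\cite{PS} chap.~4).
By the Jordan--H\"older theorem these blocks are unique up to order and equivalence.
If one of them has size larger than one, or is scalar with a non-integer residue, the
test fails at order one.
Otherwise (H) holds at each pole, and Theorem 1 applies.

(iii) If the test is passed at order one at all the poles, the solutions are
Liouvillian by Lemma 5.
The algorithm of (ii) therefore gives the right answer here too.
\qed

{\it Remark}.
Lemma 5 is false over $\mathbb C$.
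For real $\alpha\ne0$, the Whittaker--Hill equation
$y''+(\lambda+4\alpha\cos2\xi+2\alpha^2\cos4\xi)y=0$
has all its solutions $\pi$-periodic for infinitely many $\lambda$
(ref.~\cite{MW} chap.~7).
In the variable $x=e^{2i\xi}$ it has two singular points, of rank one.
The exponential factors and the formal exponents at these points do not depend on
$\lambda$.
Solutions of the form $re^g$ thus lie in a fixed space of finite dimension, and they
exist for finitely many $\lambda$ only.

\section{An explanatory example ($N=3,M=2$)
\label{sectionBessel}}

As in ref.~\cite{MC}, we denote by $M$ the number of arbitrary constants in
$\bfu^{(0)}$.
For $a\ne0$, the system
\begin{equation}
u'=-u^2,\qquad v'=(a-u^2)v,\qquad w'=(b_0+b_1u+b_2u^2+b_3u^3)v
\label{eqBessel}
\end{equation}
has the particular solution $u=1/\chi$, $v=0$, $w={\rm const}$, with $\chi=x-x_0$.
The linearized equation is triangular, with the diagonal solutions $\chi^{-2}$,
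$e^{a\chi+1/\chi}$ and $1$.
Both $\chi=0$ and $\chi=\infty$ are non-Fuchsian, so nothing is gained by moving the
loop to infinity.

In the general solution $v=Ce^{a\chi+1/\chi}$, and $w$ follows by one quadrature.
The PP is therefore equivalent to $\rho(1)=0$, where
\[
\rho(z)=\sum_{j=0}^3b_jR_j(z),\qquad
R_j(z)=\Res_{\chi=0}\ \chi^{-j}e^{z(a\chi+1/\chi)}.
\]
Expanding the exponential gives the $E$-functions
\[
R_1=\sum_{k\ge0}\frac{a^kz^{2k}}{k!^2}=J_0(2i\sqrt a\,z),\qquad
R_0=\frac1{2a}\frac{\D R_1}{\D z}.
\]
The derivatives of $e^{z(a\chi+1/\chi)}$ and of $\chi^{-1}e^{z(a\chi+1/\chi)}$ have no
residue, whence $R_2=aR_0$ and $R_3=aR_1-aR_0/z$. Thus
\begin{equation}
\rho(z)=(b_1+ab_3)\,R_1(z)+(b_0+ab_2-ab_3/z)\,R_0(z).
\end{equation}
Step 5 reduces here to the theorem of Siegel \cite{Siegel} that $J_0(\xi)$ and
$J_0'(\xi)$ are algebraically independent for algebraic $\xi\ne0$.
For algebraic $a\ne0$ and $b_j$, the system (\ref{eqBessel}) therefore has the PP if
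and only if
\begin{equation}
b_1+ab_3=0,\qquad b_0+a(b_2-b_3)=0.
\label{eqConditions}
\end{equation}

{\it Remarks}.
\begin{itemize}
\item
Under (\ref{eqConditions}) one has $\rho(z)=ab_3(1-1/z)R_0(z)$, which is not
identically zero when $b_3\ne0$.
Requiring the Taylor coefficients of $\rho$ to vanish would thus reject equations
which have the PP.
\item
For $b=(0,1,0,0)$ and complex $a$, the PP holds if and only if $J_0(2i\sqrt a)=0$.
This is an infinite discrete set of transcendental numbers.
The restriction to algebraic data cannot be removed from Theorem 1(b) either,
since for such an $a$ or for any algebraic one, the complex solutions $b$ of
$\rho(1)=0$ form a hyperplane, which is larger than the plane (\ref{eqConditions}).
\end{itemize}

\section{A failure at a prescribed order ($N=3,M=1$)
\label{sectionOrder}}

Let $n$ be a positive integer, and consider the system of degree four
\begin{equation}
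u'=-u^2,\qquad v'=u(1-u)v,\qquad w'=-w^2-u\,[\,n+1+(1-u)v\,]\,w.
\label{eqOrder}
\end{equation}
It has the particular solution $u=1/\chi$, $v=0$, $w=-n/\chi$.
The linearized equation is non-Fuchsian at $\chi=0$, because of the solution
$\chi e^{1/\chi}$ of its second component.
Its coefficients are $O(1/\chi)$ at infinity, so we are in the situation of
ref.~\cite{MC}.

\medskip
{\it Proposition}.
At this solution, the non-Fuchsian test is passed at all the orders less than $n$ and
fails at order $n$.
Every Fuchsian family of (\ref{eqOrder}) passes the perturbative test of
ref.~\cite{CFP} at all orders, and the pole-like expansions contain neither logarithms
nor fractional powers.

\medskip
{\it Proof}.
The equation for $1/w$ is linear, and the general solution is
\[
u=\frac1\chi,\qquad v=C\chi e^{1/\chi},\qquad
\frac1w=\chi^{n+1}e^{v}\Big(D+\int\chi^{-n-1}e^{-v}\,\D\chi\Big).
\]
We choose the primitive holomorphic in $C$ and equal to $-\chi^{-n}/n$ at $C=0$.
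The particular solution is then $C=D=0$.
The Jacobian matrix of $(u,v,w)$ with respect to $(x_0,C,D)$ is triangular and
invertible there, so these are admissible integration constants.
One turn around $x_0$ preserves $x_0$ and $C$, and adds to $D$ the quantity
\[
2\pi i\sum_{k\ge0}\frac{(-C)^k}{k!}\,\Res_{\chi=0}\ \chi^{k-n-1}e^{k/\chi}
=2\pi i\,\frac{(-C)^n}{n!}+O(C^{n+1}).
\]
Indeed, for $k<n$ only powers $\chi^j$ with $j\le-2$ occur, and for $k=n$ the residue
is $1$.
This proves the first assertion.

Consider now any solution in series of powers and logarithms at a movable point.
By the first equation, either $u$ is holomorphic or $u=1/\chi$.
If $u$ is holomorphic, so is $v$.
Then $w$ obeys a Riccati equation with holomorphic coefficients, and the neighboring
solutions are meromorphic functions of $x$ and of the integration constants.
The test is therefore passed at all orders.
This case contains a family of simple poles with three arbitrary constants.
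If $u=1/\chi$, the only series solution of $\chi^2v'=(\chi-1)v$ is $v=0$.
Then $w=0$ or $1/w=D\chi^{n+1}-\chi/n$.
These solutions are rational, and they are non-Fuchsian families.
\qed

Both questions of ref.~\cite{MC} are thus answered.
Moreover, the order needed to detect a failure has no bound in terms of the
differential order and the degree of the system.

\section{Logarithms invisible from infinity ($N=4,M=3$)
\label{sectionTwoPoles}}

Let $n$ and $r$ be positive integers, put $h=u_1-u_2$, and consider
\begin{equation}
u_1'=-u_1^2,\quad u_2'=-u_2^2,\quad
v'=r\,h^{r-1}(u_2^2-u_1^2)\,v,\quad w'=-u_1u_2\,v^nw^2.
\label{eqTwoPoles}
\end{equation}
The general solution is
\begin{equation}
u_i=\frac1{x-x_i},\qquad v=Ce^{h^r},\qquad
\frac1w=D+C^n\int u_1u_2\,e^{nh^r}\D x.
\label{eqTwoPolesSolution}
\end{equation}
For $C=0$ it is rational.
If $x_1\ne x_2$, the linearized equation is triangular, non-Fuchsian of rank $r$ at
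$x_1$ and $x_2$, and Fuchsian at infinity.

The integrand in (\ref{eqTwoPolesSolution}) is $O(x^{-2})$ at infinity for all $x_1$
and $x_2$.
A loop surrounding both points therefore has trivial monodromy, and the study of the
point at infinity gives no condition at any order.

The Fuchsian families give none either.
They are of two kinds.
In the first one, $u_1$ and $u_2$ are holomorphic and $w$ obeys a regular Riccati
equation.
In the second one, $x_1=x_2$, and after perturbation the loop surrounds both points.

Finally, the formal expansions at $x_1\ne x_2$ contain no logarithm.
Indeed, the product of $e^{nh^r}$ by a Laurent series always has a formal primitive of
the same form.

Now apply the test of section \ref{sectionFramework} at $x_1=0$, $x_2=1$, $D=1$.
Here $h=-u_1u_2=1/(x(1-x))$.
There is no obstruction before order $n$, and the obstruction at order $n$ is the value
at $z=1$ of the $E$-function
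\begin{equation}
\Res_{x=0}\ h\,e^{znh^r}=\sum_{k\ge0}\binom{2rk}{rk}\frac{(nz)^k}{k!}.
\end{equation}
This value is positive.
The system (\ref{eqTwoPoles}) therefore has movable logarithms at $x_1$ and $x_2$,
whose monodromies cancel at infinity.

\section{Conclusion}

For algebraic data, and under hypothesis (H), the non-Fuchsian Painlev\'e test is an
exact algorithm at each perturbation order.
It certifies a success as well as a failure, for any rank of the pole and without
reference to the other singular points.
Like the Fuchsian test, it yields polynomial conditions on the algebraic values of the
parameters which enter the nonlinear and off-diagonal terms.
For rational solutions, Theorem 2 contains the algorithm of Musette and Conte and adds
two classes of equations with several non-Fuchsian points.

Three limitations remain.
First, the algorithm treats one order at a time, we give no estimate of its cost, and
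section \ref{sectionOrder} shows that no fixed order suffices.
Second, the constants which enter the diagonal blocks must be given algebraic values.
Third, we do not know how to decide singlevaluedness for a linearized equation which
satisfies neither (H) nor one of the assumptions of Theorem 2.

\end{document}
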